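\documentclass[10pt]{amsart}

\usepackage[colorlinks]{hyperref}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Approximate isometries between sets of invertible elements]{Approximate isometries between sets of invertible elements in unital Jordan-Banach algebras: the optimal constant}
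\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ and $N$ be unital Jordan-Banach algebras, real or complex, and let $\MM\subseteq M^{-1}$ and $\NN\subseteq N^{-1}$ be clopen sets of invertible elements, at least one of which contains the unit. No algebraic condition is imposed on these sets. We prove that for each surjective $\eps$-isometry $\Delta:\MM\to\NN$ there is a unique surjective real-linear isometry $T:M\to N$ such that
$$\|\Delta(a)-\Delta(b)-T(a-b)\|\le 4\eps$$
for all $a,b\in\MM$. When $\eps=0$, the difference $\Delta-T$ is a constant in the McCrimmon radical of $N$, so the result contains the extension theorems of Hatori and Peralta.\smallskip

The constant $4$ is optimal, already for the invertible groups of commutative complex Banach algebras, and no constant works if the assumption on the unit is dropped. For JB$^*$-algebras that assumption is superfluous and the optimal constant is $2$. We also answer a question of Peralta by showing that an open quadratic set of invertible elements containing the unit is clopen.
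\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

The distances between the invertible elements of a unital Banach algebra determine the underlying real Banach space. This was discovered by O. Hatori, who treated semisimple commutative algebras in \cite{Hat09} and arbitrary ones in \cite{Hat2011}. He showed that a surjective isometry between open subgroups of the invertible groups is a real-linear isometry followed by a translation by a radical element. The case of C$^*$-algebras was described by O. Hatori and K. Watanabe \cite{HatWan2012}. A.M. Peralta then carried these results over to Jordan-Banach algebras. There the set $M^{-1}$ of invertible elements is not a group, and subgroups are replaced by \emph{quadratic subsets}, that is, subsets stable under $U_a(b)=2(a\circ b)\circ a-a^2\circ b$.

\begin{theorem}\label{t Peralta}{\rm(\cite[Theorem 3.5]{Pe21})}
Let $M,N$ be unital complex Jordan-Banach algebras, and let $\MM\subseteq M^{-1}$, $\NN\subseteq N^{-1}$ be clopen quadratic subsets, stable under powers and inverses. Every surjective isometry from $\MM$ onto $\NN$ has the form $a\mapsto T(a)+u_0$, where $T:M\to N$ is a surjective real-linear isometry and $u_0$ belongs to the McCrimmon radical of $N$.
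\end{theorem}

We ask what survives of this theorem when distances are preserved only up to an error. A mapping $f$ from a subset $E$ of a Banach space into another Banach space is an \emph{$\eps$-isometry} ($\eps\ge0$) if
$$\big|\,\|f(x)-f(y)\|-\|x-y\|\,\big|\le\eps\qquad(x,y\in E).$$
It need not be continuous or injective. For mappings between whole Banach spaces the question goes back to D.H. Hyers and S.M. Ulam \cite{HyUl45}, and it was solved by J. Gevirtz \cite{Ge83}, building on work of P.M. Gruber \cite{Gr78}. The final form is due to M. Omladi\v{c} and P. \v{S}emrl \cite{OmSe95}: each surjective $\eps$-isometry $f$ satisfies $\|f(x)-f(y)-T(x-y)\|\le2\eps$ for a surjective real-linear isometry $T$, and the constant $2$ is optimal. P. \v{S}emrl and J. V\"ais\"al\"a \cite{SeVa03} obtained the same bound for \emph{almost surjective} mappings, that is, mappings for which the distance from a point of the target to the range is bounded.\smallskip

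Much less is known for sets of invertible elements. Y. Dong and R. Shi \cite{DoShi15} proved the stability of surjective isometries between the invertible groups of a unital Banach algebra and of $C(K)$, with $K$ a compact metric space. We know of no earlier result for two general Banach algebras. There are stability theorems for positive cones (see \cite{DoLeLi22,SunMa20}), but the sets considered here are in general neither convex nor connected.\smallskip

In this paper we solve the problem for all unital Jordan-Banach algebras $M$ and $N$, real or complex, with the best constant. Let $\MM$ and $\NN$ be clopen subsets of $M^{-1}$ and $N^{-1}$, and assume only that one of them contains the unit. Theorem \ref{t main} associates with each almost surjective $\eps$-isometry $\Delta:\MM\to\NN$ a surjective real-linear isometry $T:M\to N$ such that
$$\|\Delta(a)-\Delta(b)-T(a-b)\|\le4\eps\qquad(a,b\in\MM).$$
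For surjective isometries we recover the full conclusion of Theorem \ref{t Peralta}, now for real algebras too, and without the hypotheses on quadratic products, powers and inverses. For complex algebras the estimate even holds for arbitrary sets containing the principal components (Corollary \ref{c arbitrary sets}).\smallskip

One would expect the Omladi\v{c}--\v{S}emrl constant $2$ to be the right one here as well. This is false: the constant $4$ cannot be lowered, even for homeomorphisms of the invertible group of a commutative complex Banach algebra (Theorem \ref{t sharp}). Nor can the hypothesis on the unit be omitted, whatever constant replaces $4$ (Proposition \ref{p no unit}). Both phenomena disappear for JB$^*$-algebras, where all non-empty clopen sets are admissible and the optimal constant is $2$ (Theorem \ref{t JBstar}).\smallskip

The proofs in \cite{Hat2011,Pe21} begin by showing that an isometry is locally affine, in \cite{Pe21} by means of Mankiewicz's theorem \cite{Mank1972}. An $\eps$-isometry carries no information on small balls, so we work at infinity instead, and transfer through $\Delta$ the functionals which attain their norm on $\MM$. For mappings defined on a whole space, this technique is due to T. Figiel \cite{Fi68} when $\eps=0$, and to L. Cheng, Y. Dong and W. Zhang \cite{ChDoZh13} in general. Two further ingredients are needed here. One is a way of transferring functionals when the domain contains only half-lines. The other is the fact that the available functionals recover at least one half of the norm. This factor turns $2$ into $4$.\smallskip

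Section \ref{sec: clopen} contains the algebraic part of the argument, together with a positive answer to the question raised in \cite[Remark 2.6]{Pe21}. The main theorem and its optimality occupy Section \ref{sec: main}, and JB$^*$-algebras are treated in Section \ref{sec: JBstar}.

\section{Clopen sets of invertible elements and the McCrimmon radical}\label{sec: clopen}

By a \emph{unital Jordan-Banach algebra} we mean a commutative real or complex algebra $M$ with unit $\one$, satisfying $(a\circ b)\circ a^2=a\circ(b\circ a^2)$, and endowed with a complete submultiplicative norm for which $\|\one\|=1$. Associative unital Banach algebras are examples, with $a\circ b=\frac12(ab+ba)$. We write $L_a(x)=a\circ x$ and $U_a=2L_a^2-L_{a^2}$, so that
\begin{equation}\label{eq U}
U_{\one+y}=\Id+2L_y+U_y\qquad(y\in M).
\end{equation}
An element $a$ is \emph{invertible}, with inverse $b=a^{-1}$, if $a\circ b=\one$ and $a^2\circ b=a$. In an associative algebra this is the usual notion. Open balls are denoted by $B(a,\rho)$. We shall use the following standard facts (see \cite[\S4.1]{CR}).
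\begin{enumerate}[(J1)]
\item If $a\in M^{-1}$, then $U_a$ is bijective, $U_a^{-1}=U_{a^{-1}}$, and $L_a$ commutes with $L_{a^{-1}}$.
\item $U_a(b)\in M^{-1}$ if and only if $a,b\in M^{-1}$.
\item $M^{-1}$ is open and contains $B(\one,1)$, and inversion is a homeomorphism of $M^{-1}$.
\end{enumerate}

The clopen subsets of $M^{-1}$ are precisely the unions of its connected components. The component containing $\one$ is the \emph{principal component} $M_{\one}^{-1}$. A non-empty open subset $\UU$ of a Banach space will be called an \emph{open cone} if $t\,\UU=\UU$ for all $t>0$; convexity is not required. Every non-empty clopen subset $\MM$ of $M^{-1}$ is an open cone. If $M$ is complex, then also $\MM=-\MM$, because $\CC\setminus\{0\}$ is connected.\smallskip

The \emph{McCrimmon radical} $\mathcal{R}ad(M)$ is the largest ideal $I$ of $M$ such that $\one-u$ is invertible for every $u\in I$ (see \cite[Theorem 1]{McCrimm69}). The next lemma replaces the spectral characterizations of the radical employed in \cite{Pe21}, and is valid over both fields.

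\begin{lemma}\label{l radical}
Let $N$ be a unital Jordan-Banach algebra and let $\NN$ be a non-empty clopen subset of $N^{-1}$. Then
$$I=\{u\in N:\NN+tu=\NN\hbox{ for all }t\in\RR\}\subseteq\mathcal{R}ad(N).$$
\end{lemma}

\begin{proof}
Clearly $I$ is a real subspace. Let $a\in N_{\one}^{-1}$. Joining $a$ to $\one$ by a path and using (J2), we see that $U_a$ maps each component of $N^{-1}$ into itself. The same holds for $U_{a^{-1}}$. Hence $U_a(\NN)=\NN$, and so $U_a(I)\subseteq I$. For $b\in N$ and small $t>0$ the elements $\one\pm tb$ lie in $N_{\one}^{-1}$, and $U_{\one+tb}-U_{\one-tb}=4tL_b$ by \eqref{eq U}. Thus $b\circ I\subseteq I$. In the complex case, the choice $b=i\one$ shows that $I$ is a complex subspace. Therefore $I$ is an ideal.

Fix $d\in\NN$. For each $u\in I$ we have $U_{\one-u}(d)=d-2u\circ d+U_u(d)\in d+I\subseteq\NN$. By (J2), $\one-u$ is invertible.
\end{proof}

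Open subgroups of a topological group are closed, and \cite[Remark 2.6]{Pe21} asks whether the same is true of open quadratic subsets containing the unit. We prove that it is, so our results also cover this exact analogue of Hatori's hypothesis. The idea is the classical one that the operators $U_a$ generate a group with open orbits in $M^{-1}$ (compare \cite{Loos96}).

\begin{proposition}\label{p open is closed}
Let $M$ be a unital Jordan-Banach algebra. Every open quadratic subset $\MM$ of $M^{-1}$ containing $\one$ is closed in $M^{-1}$.
\end{proposition}

\begin{proof}
Let $G$ be the group of all invertible bounded operators on $M$ which map $\MM$ onto itself. If $y$ is small, both $\one+y$ and its inverse lie in $\MM$, and hence $U_{\one+y}\in G$.

Let $b\in M^{-1}$ belong to the closure of $\MM$. For small $s>0$ we have $P=U_{\one+sb^{-1}}\in G$. Consider the polynomial mapping
$$\Phi(x)=U_{\one+\frac12x\circ b^{-1}}\;U_{\one+\frac1{4s}x}\;P\;U_{\one-\frac1{4s}x}\;P^{-1}(b)\qquad(x\in M).$$
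Then $\Phi(0)=b$, and $\Phi(x)$ lies in the orbit $G(b)$ for $x$ near $0$. By \eqref{eq U},
$$\Phi'(0)(x)=\Big(L_{x\circ b^{-1}}+\frac1{2s}\big(L_x-PL_xP^{-1}\big)\Big)(b).$$
As $s\to0$, the right-hand side converges, uniformly for $\|x\|\le1$, to
$$\big(L_{x\circ b^{-1}}+L_xL_{b^{-1}}-L_{b^{-1}}L_x\big)(b)=L_bL_{b^{-1}}(x)+x-L_{b^{-1}}L_b(x)=x.$$
We may therefore fix $s$ so that $\Phi'(0)$ is invertible. By the inverse function theorem $G(b)$ is a neighborhood of $b$, so it meets $\MM$. It follows that $b\in\MM$.
\end{proof}

\section{Approximate isometries between subsets of invertible elements in Jordan-Banach algebras}\label{sec: main}

Until Theorem \ref{t main}, $X$ and $Y$ are non-zero real Banach spaces. Complex spaces are regarded as real ones, and all functionals are real-linear. The closed unit ball of $X^*$ is denoted by $\mathcal{B}_{X^*}$. Note that $\UU-\UU=X$ for every open cone $\UU\subseteq X$. In particular, a linear mapping which is bounded on an open cone is zero.\smallskip

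For $a\ne0$ put $D(X,a)=\{\phi\in\mathcal{B}_{X^*}:\phi(a)=\|a\|\}$. Given an open cone $\UU$, let $D(\UU)$ be the union of the sets $D(X,a)$ with $a\in\UU\setminus\{0\}$, and let $K(\UU)$ be its weak$^*$-closed convex hull. By analogy with the numerical radius and the numerical index, we define
$$v_{\UU}(x)=\sup\{|\phi(x)|:\phi\in D(\UU)\},\qquad n(\UU)=\inf\{v_{\UU}(x):\|x\|=1\}.$$
The seminorm $v_{\UU}$ is dominated by the norm, and agrees with it on the closure $\overline{\UU}$.

\begin{lemma}\label{l index}
Let $\UU$ and $\UU'$ be open cones in $X$.
\begin{enumerate}[$(a)$]
\item If $B(u,1)\subseteq\UU$ for some norm-one vector $u$, then $n(\UU)\ge\frac12$.
\item If $\UU'\subseteq\overline{\UU}$, then $n(\UU')\le n(\UU)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ The cone $\UU$ contains $B(su,s)$ for every $s>0$. Let $x\in X$, $t>v_{\UU}(x)$ and $s>\|x\|$. Since $su\mp x\in\UU$,
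$$\|(tu\pm x)-(s+t)u\|=\|su\mp x\|=v_{\UU}(su\mp x)\le s+v_{\UU}(x)<s+t.$$
Hence $tu\pm x\in\UU$, and consequently
$$2\|x\|\le\|tu+x\|+\|tu-x\|=v_{\UU}(tu+x)+v_{\UU}(tu-x)\le2t+2v_{\UU}(x).$$
Letting $t$ decrease to $v_{\UU}(x)$ gives $\|x\|\le2v_{\UU}(x)$.\smallskip

$(b)$ Let $a\in\UU'\setminus\{0\}$, $\phi\in D(X,a)$ and $x\in X$. For small $t>0$,
$$\|a\|\pm t\phi(x)\le\|a\pm tx\|=v_{\UU}(a\pm tx)\le\|a\|+t\,v_{\UU}(x).$$
Thus $v_{\UU'}\le v_{\UU}$.
\end{proof}

The norm of $X$ may have no points of smoothness. The following finite-dimensional substitute will suffice.

\begin{lemma}\label{l smooth}
Let $\UU\subseteq X$ be an open cone, $F\subseteq X$ a finite set, $\phi_0\in D(\UU)$, $z\in X$ and $\eta>0$. There exist $b\in\UU\setminus\{0\}$ and $\phi\in D(X,b)$ such that $\phi(z)>\phi_0(z)-\eta$, all members of $D(X,b)$ agree with $\phi$ on $F$, and
\begin{equation}\label{eq smooth}
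\lim_{t\to+\infty}\big(\|tb\pm x\|-\|tb\|\big)=\pm\phi(x)\qquad(x\in F).
\end{equation}
\end{lemma}

\begin{proof}
Take $a\in\UU\setminus\{0\}$ with $\phi_0\in D(X,a)$, and $s>0$ with $a+sz\in\UU\setminus\{0\}$. Let $Z$ be the linear span of $F\cup\{a,z\}$. The norm of $Z$ is differentiable on a dense subset of $Z$, so it is differentiable at some $b=a+sz'\in\UU\setminus\{0\}$ with $z'\in Z$ and $\|z'-z\|<\eta/2$. Every $\phi\in D(X,b)$ restricts on $Z$ to the derivative at $b$, which gives the last two assertions. Finally,
$$s(\phi-\phi_0)(z')=(\phi-\phi_0)(b-a)=\big(\|b\|-\phi_0(b)\big)+\big(\|a\|-\phi(a)\big)\ge0,$$
whence $(\phi-\phi_0)(z)>-\eta$.
\end{proof}

We can now transfer functionals through an $\eps$-isometry. Part $(a)$ below adapts the argument of \cite{Fi68,ChDoZh13}. The size of the constant is irrelevant at this stage.

\begin{lemma}\label{l transfer}
Let $\UU\subseteq E\subseteq X$, where $\UU$ is an open cone, and let $f:E\to Y$ be an $\eps$-isometry. There is a constant $C$ such that the following statements hold for every $\phi\in K(\UU)$.
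\begin{enumerate}[$(a)$]
\item If $\UU=-\UU$, there exists $\psi\in\mathcal{B}_{Y^*}$ with $|\psi(f(x))-\phi(x)|\le C$ for all $x\in E$.
\item If $f(\UU)$ is contained in an open cone $\VV$, there exists $\psi\in K(\VV)$ with $\psi(f(x))\ge\phi(x)-C$ for all $x\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x_0\in E$ and put $c=\eps+\|x_0\|+\|f(x_0)\|$ and $C=3c$. Then $\big|\|f(x)\|-\|x\|\big|\le c$ on $E$. By weak$^*$-compactness, it is enough in both cases to find a $\psi$ which works for all $x$ in a given finite set $F\subseteq E$.

Let $G$ be the set of those $\phi\in\mathcal{B}_{X^*}$ for which such a $\psi$ exists. It is convex and weak$^*$-compact, being the projection of a convex compact set of pairs $(\phi,\psi)$. We claim that $G$ contains each $\phi\in\mathcal{B}_{X^*}$ which satisfies \eqref{eq smooth} for some $b\in\UU\setminus\{0\}$. Granting this, Lemma \ref{l smooth} gives $\phi_0(z)\le\sup_{\phi\in G}\phi(z)$ for all $\phi_0\in D(\UU)$ and $z\in X$. The Hahn--Banach theorem then yields $K(\UU)\subseteq G$, as required.

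To prove the claim, let $t>0$ be large. In case $(a)$ choose $\psi_t\in D(Y,f(tb)-f(-tb))$. Then
$$\pm\psi_t(f(\pm tb))\ge(2\|tb\|-c)-\|f(\mp tb)\|\ge\|tb\|-2c,$$
and therefore, for $x\in F$,
$$\pm\psi_t(f(x))\ge\pm\psi_t(f(\pm tb))-\|f(\pm tb)-f(x)\|\ge\|tb\|-\|tb\mp x\|-3c.$$
In case $(b)$ choose $\psi_t\in D(Y,f(tb))\subseteq K(\VV)$. Then
$$\psi_t(f(x))\ge\|f(tb)\|-\|f(tb)-f(x)\|\ge\|tb\|-\|tb-x\|-2c.$$
In either case \eqref{eq smooth} shows that any weak$^*$ cluster point $\psi$ of $(\psi_t)$, as $t\to+\infty$, has the desired property on $F$.
\end{proof}

The next proposition is the geometric core of the paper.

\begin{proposition}\label{p cones}
Let $\UU\subseteq X$ and $\VV\subseteq Y$ be open cones, let $\UU\subseteq E\subseteq X$, and let $f:E\to Y$ be an $\eps$-isometry with $\sup_{y\in\VV}\dist(y,f(E))<\infty$. Let $\kappa>0$, and assume one of the following:
\begin{enumerate}[$(a)$]
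\item $\UU=-\UU$ and $n(\UU)\ge\kappa$;
\item $E=\UU$, $f(\UU)\subseteq\VV$ and $\max\{n(\UU),n(\VV)\}\ge\kappa$.
\end{enumerate}
Then there is a unique surjective linear isometry $T:X\to Y$ such that
$$\|f(x)-f(y)-T(x-y)\|\le\frac{2\eps}{\kappa}\qquad(x,y\in E).$$
\end{proposition}

\begin{proof}
Uniqueness is clear, since $\UU-\UU=X$. Choose $\delta>0$ and $g:\VV\to E$ with $\|f(g(y))-y\|\le\delta$ for all $y\in\VV$. Then $g$ is an $(\eps+2\delta)$-isometry. In case $(b)$ we also have
\begin{equation}\label{eq gf}
\|g(f(x))-x\|\le\eps+\delta\qquad(x\in\UU).
\end{equation}
In the first three steps we assume that $n(\UU)\ge\kappa$.\smallskip

\emph{Step 1. There is a constant $C$ such that each $\phi\in D(\UU)$ admits $\psi\in\mathcal{B}_{Y^*}$ with $|\psi(f(x))-\phi(x)|\le C$ for all $x\in E$.}

In case $(a)$ this is Lemma \ref{l transfer}$(a)$. In case $(b)$, let $\phi\in D(X,a)$ with $a\in\UU\setminus\{0\}$. Apply Lemma \ref{l transfer}$(b)$ first to $f$ and $\phi$, obtaining $\psi\in K(\VV)$, and then to $g$ and $\psi$, obtaining $\phi'\in K(\UU)$. In view of \eqref{eq gf},
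$$\phi(x)-C\le\psi(f(x))\le\phi'(x)+C\qquad(x\in\UU),$$
with $C$ independent of $\phi$. The functional $\phi'-\phi$ is thus bounded below on the cone $\UU$, and hence non-negative there. But $\phi'(a)\le\|a\|=\phi(a)$, so it has a local minimum at $a$. This forces $\phi'=\phi$.\smallskip

\emph{Step 2. There is a surjective linear isometry $S:Y\to X$ such that $x\mapsto S(f(x))-x$ is bounded on $E$.}

Let $x_1,\dots,x_k\in E$ and $\lambda_1,\dots,\lambda_k\in\RR$. Step 1 gives
\begin{equation}\label{eq combinations}
\kappa\Big\|\sum_i\lambda_ix_i\Big\|\le v_{\UU}\Big(\sum_i\lambda_ix_i\Big)\le\Big\|\sum_i\lambda_if(x_i)\Big\|+C\sum_i|\lambda_i|.
\end{equation}
In particular, for $y\in\VV$ and $s,t>0$,
$$\kappa\Big\|\frac{g(sy)}s-\frac{g(ty)}t\Big\|\le(C+\delta)\Big(\frac1s+\frac1t\Big),$$
so $S(y)=\lim_{t\to+\infty}g(ty)/t$ exists. Now let $x\in E$ and $y_1,\dots,y_k\in\VV$. Applying \eqref{eq combinations} to $\lambda x+\sum_i\frac{\lambda_i}tg(ty_i)$ and letting $t\to+\infty$, we get
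\begin{equation}\label{eq limit}
\kappa\Big\|\lambda x+\sum_i\lambda_iS(y_i)\Big\|\le\Big\|\lambda f(x)+\sum_i\lambda_iy_i\Big\|+C|\lambda|.
\end{equation}
The case $\lambda=0$ shows that $S$ extends to a well-defined linear mapping on $Y=\VV-\VV$. It is an isometry, because $\|S(y)-S(y')\|=\|y-y'\|$ for $y,y'\in\VV$. Taking $\lambda=1$ and $\sum_i\lambda_iy_i=-f(x)$ in \eqref{eq limit}, we find $\|x-S(f(x))\|\le C/\kappa$. Hence each $x\in\UU$ is the limit of $S(f(tx))/t$. The closed subspace $S(Y)$ therefore contains $\UU$, and so it equals $X$. We set $T=S^{-1}$.\smallskip

\emph{Step 3. The estimate.}

Replacing $f$ with $Sf$, we may assume that $Y=X$ and that $f-\Id$ is bounded on $E$. Fix $x,y\in E$ and put $z=(x-y)-(f(x)-f(y))$. Given $\phi_0\in D(\UU)$ and $\eta>0$, take $b$ and $\phi$ from Lemma \ref{l smooth}, with $F=\{x,y,f(x),f(y)\}$. For large $t$ choose $\psi_t\in D(X,f(tb)-f(y))$. Then
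\begin{align*}
\psi_t(f(x)-f(y))&\ge\|f(tb)-f(y)\|-\|f(tb)-f(x)\|\\
&\ge\|tb-y\|-\|tb-x\|-2\eps,
\end{align*}
and the last expression tends to $\phi(x-y)-2\eps$ by \eqref{eq smooth}. Since $(f(tb)-f(y))/t\to b$ in norm, every weak$^*$ cluster point of $(\psi_t)$ belongs to $D(X,b)$, and so agrees with $\phi$ on $F$. It follows that $\phi(z)\le2\eps$, whence $\phi_0(z)\le2\eps+\eta$. Interchanging $x$ and $y$ replaces $z$ with $-z$. We conclude that $\kappa\|z\|\le v_{\UU}(z)\le2\eps$.\smallskip

\emph{Step 4. Case $(b)$ with $n(\VV)\ge\kappa$.}

By \eqref{eq gf}, the preceding steps apply to $g:\VV\to\UU$. They provide a surjective linear isometry $S:Y\to X$ such that $g-S$ is bounded on $\VV$. Then $S(y)=\lim_{t\to+\infty} g(ty)/t\in\overline{\UU}$ for every $y\in\VV$. By Lemma \ref{l index}$(b)$, $n(\UU)\ge n(S(\VV))=n(\VV)\ge\kappa$, so Steps 1--3 apply to $f$ as well.
\end{proof}

We are ready for the main result.

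\begin{theorem}\label{t main}
Let $M$ and $N$ be unital Jordan-Banach algebras, real or complex. Let $\MM$ and $\NN$ be non-empty clopen subsets of $M^{-1}$ and $N^{-1}$, at least one of which contains the unit. If $\Delta:\MM\to\NN$ is a surjective, or just almost surjective, $\eps$-isometry, then there exists a unique surjective real-linear isometry $T:M\to N$ such that
\begin{equation}\label{eq main}
\|\Delta(a)-\Delta(b)-T(a-b)\|\le4\eps\qquad(a,b\in\MM).
\end{equation}
If $\Delta$ is a surjective isometry, then $T(\MM)=\NN$, and there is $u_0\in\mathcal{R}ad(N)$ with $\Delta(a)=T(a)+u_0$ for all $a\in\MM$.
\end{theorem}

\begin{proof}
Both sets are open cones, and one of them contains $B(\one,1)$ by (J3). By Lemma \ref{l index}$(a)$, Proposition \ref{p cones}$(b)$ applies with $\kappa=\frac12$. This proves \eqref{eq main}.

If $\Delta$ is a surjective isometry, then $\Delta-T$ is a constant $u_0$, and $\NN=T(\MM)+u_0$. For every $t>0$,
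$$\NN=t\,\NN=T(\MM)+tu_0=\NN+(t-1)u_0.$$
Hence $\NN$ is invariant under all translations by real multiples of $u_0$. Thus $T(\MM)=\NN$, and $u_0\in\mathcal{R}ad(N)$ by Lemma \ref{l radical}.
\end{proof}

Over the complex field, the domain need not be open, nor consist of invertible elements.

\begin{corollary}\label{c arbitrary sets}
Let $M$ be a unital complex Jordan-Banach algebra and let $\MM$ be any set with $M_{\one}^{-1}\subseteq\MM\subseteq M$. Let $N$ be a Banach space and let $\NN\subseteq N$ be any set containing an open cone. Then each almost surjective $\eps$-isometry $\Delta:\MM\to\NN$ satisfies \eqref{eq main} for a unique surjective real-linear isometry $T:M\to N$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{p cones}$(a)$ with $\UU=M_{\one}^{-1}$, $E=\MM$ and $\kappa=\frac12$.
\end{proof}

\subsection{Optimality of the constant}\ \smallskip

Part $(a)$ of the next theorem shows that \eqref{eq main} is sharp even for $b=\one$ and for sets satisfying all the hypotheses of Theorem \ref{t Peralta}. Part $(b)$ shows that, in the setting of Corollary \ref{c arbitrary sets}, nothing is gained by choosing the translation freely.

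\begin{theorem}\label{t sharp}
Let $1<c<2$.
\begin{enumerate}[$(a)$]
\item There exist a commutative associative unital complex Banach algebra $A$, a number $\eps>0$, and a homeomorphism $\Delta$ of $A^{-1}$ onto itself which is an $\eps$-isometry, such that every real-linear $T:A\to A$ satisfies
$$\sup_{a\in A^{-1}}\|\Delta(a)-\Delta(\one)-T(a-\one)\|\ge2c\,\eps.$$
\item There exist an algebra $M$ of the same kind, sets $\MM,\NN\subseteq M$ containing $M^{-1}$, and a bijective $1$-isometry from $\MM$ onto $\NN$ whose uniform distance from every real-affine mapping is at least $2c$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The algebra.} Let $\Sigma=\{1,w,z,z^2,z^3,\dots\}$ be the commutative monoid obtained by adjoining to the powers of $z$ an element $w$ with $w^2=z^2$ and $wz^k=z^{k+1}$ for $k\ge1$. For $x$ in the convolution algebra $\ell^1(\Sigma)$, let $\sigma(x)$ and $\tau(x)$ be the coefficients of $1$ and $w$, respectively. Then $\tau(xy)=\sigma(x)\tau(y)+\tau(x)\sigma(y)$. We claim that the norm
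$$\|x\|=\max\{\|x\|_1,\ c|\tau(x)|\}$$
is submultiplicative. Indeed, if $\|x\|,\|y\|\le1$, then $s=|\tau(x)|$ and $t=|\tau(y)|$ lie in $[0,\frac1c]$, and $|\tau(xy)|\le(1-s)t+s(1-t)$. This expression is affine in each variable. At the corners of the square it takes the values $0$, $\frac1c$ and $\frac2c(1-\frac1c)\le\frac1c$. The claim follows.

Sending both $z$ and $w$ to the coordinate function defines a unital homomorphism from $\ell^1(\Sigma)$ into the disc algebra. If $|\tau(x)|>\|x\|_1-|\tau(x)|$, the image of $x$ has a zero by Rouch\'e's theorem. Consequently,
\begin{equation}\label{eq Rouche}
2|\tau(x)|\le\|x\|_1\quad\hbox{for every invertible }x\in\ell^1(\Sigma).
\end{equation}

Let $A=\ell^1(\Sigma)\oplus\CC$, with coordinatewise operations. For $m=(x,s)\in A$ we write
$$\tau(m)=\tau(x),\qquad|m|=\max\{\|x\|_1,|s|\},\qquad\|m\|=\max\{|m|,\ c|\tau(m)|\}.$$
Both norms are submultiplicative and take the value $1$ at $\one$, and $|m|\le\|m\|\le2|m|$. We endow $A$ with $\|\cdot\|$. Set
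$$E=\{(x,s)\in A:2|\tau(x)|\le\|x\|_1+2\}.$$
The function $2|\tau(x)|-\|x\|_1=|\tau(x)|-\|x-\tau(x)w\|_1$ is $1$-Lipschitz for $\|\cdot\|_1$. By \eqref{eq Rouche}, $E$ thus contains every element within $|\cdot|$-distance $2$ of $A^{-1}$.

In the first summand of $A$ put $p=\frac12(w-z)$ and $q=\frac12(w+z)$. Then
$$p^2=0,\qquad p+q=w,\qquad\|p\|=\|q\|=1,\qquad\|w\|=c,$$
and $|\alpha p+\beta q|=\max\{|\alpha|,|\beta|\}$ for all $\alpha,\beta\in\RR$.\smallskip

\emph{The perturbation.} Given $r\ge0$, choose $R$ so large that
\begin{equation}\label{eq R}
\Big(1-\frac c2\Big)(R-r-3)\ge2r+19.
\end{equation}
Let $a_-=4\cdot\one$ and $a_+=a_-+(0,14R)$. For $\rho\in\{r,R\}$, let $\chi_\rho$ be the continuous function which equals $1$ on $[0,\rho]$, vanishes on $[\rho+2,\infty)$, and is affine in between. Define
$$\theta_\rho(m)=\chi_\rho(|m-a_+|)-\chi_\rho(|m-a_-|),\qquad g_r(m)=\theta_R(m)\,p+\theta_r(m)\,q.$$
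The two terms of $\theta_\rho$ have disjoint supports, so $\theta_\rho$ and $g_r$ are $\frac12$-Lipschitz for $|\cdot|$. By the contraction principle, $\Id\pm g_r$ are homeomorphisms of $A$. Moreover $|g_r|\le1$, and $g_r(m)=\pm w$ whenever $|m-a_\pm|\le r$.

We claim that \emph{$\Id+g_r$ and $\Id-g_r$ are $1$-isometries on $E$}. Let $m=(x,s)$ and $m'=(x',s')$ belong to $E$. Write $e=m-m'$ and $d=g_r(m)-g_r(m')=\alpha p+\beta q$. We have to show that $\|e\pm d\|$ differs from $\|e\|$ by at most $1$.

Suppose first that one of the two points is within $|\cdot|$-distance $2R$ of $a_+$ and the other is within $|\cdot|$-distance $2R$ of $a_-$. Then $|s-s'|\ge10R$, while the first components of $e$ and $e\pm d$ have norm at most $2(4R+2)\le10R$. Hence $\|e\pm d\|=|s-s'|=\|e\|$.

In all other cases $\theta_\rho(m)\theta_\rho(m')\ge0$ for both values of $\rho$, so $|\alpha|,|\beta|\le1$ and $|d|\le1$. If $\alpha\beta=0$, then $\|d\|\le1$ and we are done. Assume that $\alpha\beta\ne0$. As $\beta\ne0$, we may suppose that $|m-a|<r+2$ for some $a\in\{a_+,a_-\}$. As $\alpha\ne0$, we must then have $|m'-a|>R$. Thus $|e|>R-r-2$ and $\|x\|_1\le r+6$. Since $m,m'\in E$,
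$$2|\tau(e)|\le\|x\|_1+\|x'\|_1+4\le|e|+2r+16.$$
Each $e'\in\{e,e+d,e-d\}$ therefore satisfies $2|\tau(e')|\le|e'|+2r+19$ and $|e'|\ge R-r-3$. By \eqref{eq R} we get $c|\tau(e')|\le|e'|$, that is, $\|e'\|=|e'|$. Since $|d|\le1$, the claim is proved.\smallskip

\emph{Proof of $(a)$.} Take $r=0$. If $\theta_0(m)=0$, then $g_0(m)$ is nilpotent, so $m+g_0(m)$ is invertible exactly when $m$ is. If $\theta_0(m)\ne0$, then $m$ and $m+g_0(m)$ lie within $|\cdot|$-distance $3$ of $a_+$ or of $a_-$, and both are invertible because $|a_\pm^{-1}|=\frac14$. Hence $\Id+g_0$ maps $A^{-1}$ onto itself.

It follows that $\Delta(m)=m+\frac14g_0(4m)$ is a homeomorphism of $A^{-1}$ and an $\eps$-isometry for $\eps=\frac14$. As $\Delta-\Id$ is bounded, the supremum in $(a)$ is infinite unless $T=\Id$. For $T=\Id$ and $a=\frac14a_+$ we obtain
$$\|\Delta(a)-\Delta(\one)-(a-\one)\|=\tfrac14\|2w\|=2c\,\eps.$$

\emph{Proof of $(b)$.} Let $M$ be the algebra of convergent sequences in $A$, with the supremum norm. For $n\ge1$ put $h_n=(-1)^n(g_n+w)$. Then $\Id+h_n$ is a bijection of $A$ and a $1$-isometry on $E$. Furthermore $|h_n|\le2$, $h_n(m)=0$ if $|m-a_-|\le n$, and $h_n$ takes the value $2(-1)^nw$ at a point of $A^{-1}$.

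The mapping $\Phi((m_n)_n)=(m_n+h_n(m_n))_n$ and its coordinatewise inverse change only finitely many terms of each bounded sequence. So $\Phi$ is a bijection of $M$. Let $\MM$ consist of the elements of $M$ with all terms in $E$, and let $\NN=\Phi(\MM)$. Both sets contain $M^{-1}$, the second because $|h_n|\le2$, and $\Phi|_{\MM}$ is a $1$-isometry.

An affine mapping at finite distance from $\Phi|_{\MM}$ must be a translation, say by $(u_n)_n\in M$. Its distance from $\Phi|_{\MM}$ is at least $\|2(-1)^nw-u_n\|$ for every $n$. Writing $u=\lim_nu_n$, we see that this distance is at least $\max\{\|2w-u\|,\|2w+u\|\}\ge2c$.
\end{proof}

\subsection{The role of the unit}\ \smallskip

The only condition left on the clopen sets in Theorem \ref{t main} is that one of them contains $\one$. It cannot be removed over either field.

\begin{proposition}\label{p no unit}\
\begin{enumerate}[$(a)$]
\item There exist a unital real Banach algebra $A$ of dimension three and a clopen subset of $A^{-1}$ admitting a surjective self-isometry with no affine extension.
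\item For each $n\ge2$ there exist a commutative unital complex Banach algebra $A$, a clopen subset $\MM$ of $A^{-1}$ and a surjective $6$-isometry $\Delta:\MM\to\MM$ such that every real-linear $T:A\to A$ satisfies
$$\sup_{a,b\in\MM}\|\Delta(a)-\Delta(b)-T(a-b)\|\ge\frac n{17}-2.$$
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ Let $A=\RR^3$, with the coordinatewise product and $\|x\|=|x_0|+|x_1-x_0|+|x_2-x_0|$. This is the unitization of the two-dimensional algebra $\ell^1$ with its pointwise product. On the convex cone $\mathcal C=\{x:x_0<0,\ x_1>0,\ x_2>0\}$, which is a component of $A^{-1}$, the norm equals $x_1+x_2-3x_0$. The linear isometry $S$ which interchanges $x_1$ and $x_2$ therefore satisfies $\|x+S(y)\|=\|x+y\|$ for $x,y\in\mathcal C$. The mapping equal to $\Id$ on $\mathcal C$ and to $S$ on $-\mathcal C$ is as required.\smallskip

$(b)$ Let $A$ be the algebra of complex Lipschitz functions on the unit circle $\TT$, and write $\|x\|_{\Lip}$ for the sum of the supremum norm and the Lipschitz constant of $x$. Let $\MM$ be the set of zero-free functions with winding number $1$. Decompose each $x\in A$ as
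$$x(\zeta)=x_0+x_1\zeta+x_{-1}\overline\zeta+\widetilde x(\zeta),$$
where the $x_k$ are Fourier coefficients. Every $x\in\MM$ satisfies
\begin{equation}\label{eq winding}
|x_0|\le|x_1|+|x_{-1}|+\|\widetilde x\|_{\Lip}\quad\hbox{and}\quad|x_{-1}|\le|x_1|+2\|\widetilde x\|_{\Lip}.
\end{equation}
If the first inequality failed, the winding number would be $0$. Suppose that the second fails. The real-linear mapping $\Lambda(\xi)=x_1\xi+x_{-1}\overline\xi$ then reverses orientation, and $|\Lambda(\xi)|\ge(|x_{-1}|-|x_1|)|\xi|$. Treating real and imaginary parts separately, extend $\widetilde x$ to $\CC$ with Lipschitz constant less than $|x_{-1}|-|x_1|$. The contraction principle gives $\xi\in\CC$ with $x_0+\Lambda(\xi)+\widetilde x(\xi)=0$, and $\xi\notin\TT$ because $x$ has no zeros. For $\zeta\in\TT$,
$$|x(\zeta)-\Lambda(\zeta-\xi)|=|\widetilde x(\zeta)-\widetilde x(\xi)|<|\Lambda(\zeta-\xi)|.$$
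So $x$ has winding number $0$ or $-1$, a contradiction.

For $K\ge14n^2$ define
$$\omega(x)=\frac{Kx_{-1}}{2n},\qquad\nu(x)=\max\big\{K|x_1|,\ |\omega(x)|,\ 14n^2K\|\widetilde x\|_{\Lip}\big\},$$
and $\|x\|=|x_0|+\nu(x)$. This is an equivalent norm on $A$, with $\|\one\|=1$. There is a constant $C$, independent of $K$, such that $\|xy\|\le\frac CK\|x\|\,\|y\|$ whenever $x_0=y_0=0$. We fix $K\ge C$. Expanding $(\lambda\one+x)(\mu\one+y)$ then shows that $\|\cdot\|$ is submultiplicative. By \eqref{eq winding},
\begin{equation}\label{eq thin}
|\omega(x)|\le\frac{\nu(x)}n\quad\hbox{and}\quad|x_0|\le\frac{4\nu(x)}K\qquad(x\in\MM).
\end{equation}

Let $F:A\to A$ multiply the coefficient $x_{-1}$ by $e^{i\theta(x)}$, where $\theta(x)=\max\{0,1-\nu(x)/n^2\}$, and leave $x_0$, $x_1$ and $\widetilde x$ unchanged. It is a bijection which preserves $\nu$ and fixes each $x$ with $\nu(x)\ge n^2$. For all $x,y\in A$,
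\begin{equation}\label{eq twist}
\big|\,|\omega(F(x)-F(y))|-|\omega(x-y)|\,\big|\le|\omega(x)|\,\frac{\nu(x-y)}{n^2}.
\end{equation}
Using this when $\nu(x)<n^2$, we see that $F$ is $2$-Lipschitz.

The restriction $F|_{\MM}$ is a $4$-isometry. Indeed, let $x,y\in\MM$, where we may assume $\nu(x)<n^2$, so that $|\omega(x)|\le n$. If $\nu(x-y)\le4n$, the right-hand side of \eqref{eq twist} is at most $4$. If $\nu(x-y)>4n$, then \eqref{eq thin} gives $|\omega(x)|+|\omega(y)|\le2n+\nu(x-y)/n<\nu(x-y)$. In that case the coordinate $\omega$ affects neither $\|x-y\|$ nor $\|F(x)-F(y)\|$, and these numbers coincide.

It remains to turn $F$ into a mapping of $\MM$ onto itself. The set
$$\MM'=\{x\in A:x_0=0,\ |x_1|>|x_{-1}|+\|\widetilde x\|_{\Lip}\}$$
is contained in $\MM$, and $F(\MM')=\MM'$. Let $x\in\MM$ with $\nu(x)<n^2$. Deleting $x_0$ and increasing $|x_1|$ by slightly more than $3\|\widetilde x\|_{\Lip}$, we obtain by \eqref{eq winding} and \eqref{eq thin} an element $x^\sharp\in\MM'$ with $\|x-x^\sharp\|<\frac4{14}+\frac3{14}=\frac12$.

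Call a pair $(x,y)\in\MM\times\MM$ \emph{admissible} if $\|y-F(x)\|<1$. Each $x\in\MM$ is the first entry of an admissible pair: take $y=x$ if $\nu(x)\ge n^2$, and $y=F(x^\sharp)$ otherwise. Likewise each $y\in\MM$ is the second entry of one, with $x=y$ or $x=F^{-1}(y^\sharp)$. For fixed $y$ the admissible $x$ form an open set, which has the cardinality of the continuum, as does $\MM$. By transfinite recursion we can choose pairwise distinct points $x_y$ ($y\in\MM$) with $(x_y,y)$ admissible. Put $\Delta(x_y)=y$, and at the remaining points $x\in\MM$ choose any value with $(x,\Delta(x))$ admissible. Then $\Delta:\MM\to\MM$ is a surjective $6$-isometry.

Since $\Delta-\Id$ is bounded, only $T=\Id$ has to be considered. For $a(\zeta)=\frac{n^2}{2K}(\zeta+\frac12\overline\zeta)$ and $b=2a$ we have $a,b\in\MM$, $F(b)=b$ and $\|F(a)-a\|=\frac n8|e^{i/2}-1|>\frac n{17}$. The stated inequality follows.
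\end{proof}

\begin{remark}
Two finer questions are not decided by these examples. We do not know whether exact surjective isometries between arbitrary clopen sets of invertible elements in complex algebras always have affine extensions. We also do not know the best constant for the distance from $\Delta$ to the affine isometries when the translation is chosen freely and $\Delta$ maps a clopen set exactly onto another one. Under the hypotheses of Theorem \ref{t main} this constant is at most $4$.
\end{remark}

\section{The case of JB$^*$-algebras}\label{sec: JBstar}

A \emph{JB$^*$-algebra} is a complex Jordan-Banach algebra with an algebra involution such that $\|U_a(a^*)\|=\|a\|^3$ for all $a$. Every C$^*$-algebra is one. An element $u$ of a unital JB$^*$-algebra $M$ is \emph{unitary} if it is invertible with inverse $u^*$. We need three known results.
\begin{enumerate}[(B1)]
\item If $u$ is unitary, the Banach space $M$ with the product $(x,y)\mapsto(x\circ u^*)\circ y+(y\circ u^*)\circ x-(x\circ y)\circ u^*$ and the involution $x\mapsto U_u(x^*)$ is a JB$^*$-algebra $M_{u^*}$ with unit $u$, called the \emph{$u^*$-homotope} of $M$ (see \cite[Lemma 4.2.41]{CR}). Its quadratic operators are $U_xU_{u^*}$, so it has the same invertible elements as $M$.
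\item Each invertible element of $M$ is positive in $M_{u^*}$ for some unitary $u$ (see \cite[\S4]{Sid07}).
\item The closed unit ball of $M$ is the closed convex hull of the unitaries $\exp(ih)$ with $h=h^*$ (see \cite[Corollary 2.4]{WriYou77}).
\end{enumerate}

\begin{lemma}\label{l JBstar index}
If $M$ is a unital JB$^*$-algebra and $\MM$ is a non-empty clopen subset of $M^{-1}$, then $n(\MM)=1$.
\end{lemma}

\begin{proof}
Take $a\in\MM$ and a unitary $u$ as in (B2). The segment $[a,u]$ consists of positive invertible elements of $M_{u^*}$, so $u\in\MM$. Passing to $M_{u^*}$, we may assume that $\one\in\MM$.

Let $\|x\|=1$, $\phi\in D(M,x)$ and $\eta>0$. By (B3) there is a unitary $e=\exp(ih)\in M_{\one}^{-1}$ with $\phi(e)>1-\eta$. Applying (J3) in $M_{e^*}$, we get $B(e,1)\subseteq\MM$. Therefore
$$\tfrac32-\eta\le\big\|e+\tfrac12x\big\|=v_{\MM}\big(e+\tfrac12x\big)\le1+\tfrac12v_{\MM}(x).$$
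Letting $\eta\to0$ gives $v_{\MM}(x)=1$.
\end{proof}

The following theorem extends \cite[Theorem 4.1]{Pe21} and \cite[Theorem 2.2]{HatWan2012} to approximate isometries and to arbitrary clopen sets.

\begin{theorem}\label{t JBstar}
Let $M$ and $N$ be unital Jordan-Banach algebras, at least one of which is a JB$^*$-algebra. Let $\MM\subseteq M^{-1}$ and $\NN\subseteq N^{-1}$ be arbitrary non-empty clopen subsets, and let $\Delta:\MM\to\NN$ be an almost surjective $\eps$-isometry. Then there is a unique surjective real-linear isometry $T:M\to N$ such that
$$\|\Delta(a)-\Delta(b)-T(a-b)\|\le2\eps\qquad(a,b\in\MM),$$
and the constant $2$ is optimal. If both $M$ and $N$ are JB$^*$-algebras, then $u=T(\one)$ is unitary and
$$T(x)=J(p\circ x)+J((\one-p)\circ x^*)\qquad(x\in M),$$
for a central projection $p\in M$ and a complex-linear Jordan $^*$-isomorphism $J:M\to N_{u^*}$.
\end{theorem}

\begin{proof}
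By Lemma \ref{l JBstar index}, Proposition \ref{p cones}$(b)$ applies with $\kappa=1$. Every surjective real-linear isometry between unital JB$^*$-algebras has the stated form; this is derived from \cite[Corollary 3.2]{Dang92} in the proof of \cite[Theorem 4.1]{Pe21}.

For optimality, consider the C$^*$-algebra $A=\CC^2$ and the points $a_-=(4,4)$ and $a_+=(4,20)$. With $\chi(t)=\max\{0,1-t/2\}$, put
$$g(m)=\big(\chi(\|m-a_+\|)-\chi(\|m-a_-\|),\ 0\big)\qquad(m\in A).$$
Since $g$ is $\frac12$-Lipschitz, $\Delta=\Id+g$ is a bijection of $A$. It moves only points of the balls $B(a_\pm,2)$, and by at most $1$, so it maps $A^{-1}$ onto itself. If $m\in B(a_+,2)$ and $m'\in B(a_-,2)$, both $\|m-m'\|$ and $\|\Delta(m)-\Delta(m')\|$ are attained in the second coordinate, and hence coincide. For pairs not of this kind, $\|g(m)-g(m')\|\le1$. Thus $\Delta$ is a $1$-isometry with $T=\Id$, while $\|g(a_+)-g(a_-)\|=2$.
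\end{proof}

Hatori and Watanabe proved that isometric invertible groups force two unital C$^*$-algebras to be Jordan $^*$-isomorphic. The large-scale geometry of these groups is already enough.

\begin{corollary}
Two unital C$^*$-algebras $A$ and $B$ are Jordan $^*$-isomorphic if and only if the Gromov--Hausdorff distance between $A^{-1}$ and $B^{-1}$ is finite.
\end{corollary}

\begin{proof}
If the distance is finite, there is an almost surjective $\eps$-isometry from $A^{-1}$ to $B^{-1}$ for some $\eps$. Theorem \ref{t JBstar} gives a Jordan $^*$-isomorphism $J:A\to B_{u^*}$, and $x\mapsto u^*J(x)$ is a Jordan $^*$-isomorphism of $A$ onto $B$. Conversely, Jordan $^*$-isomorphisms are isometric and preserve invertibility.
\end{proof}

\end{document}
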